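# Sheaf Cohomology and Tate Resolutions by Dimension Shifting

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the theorem of Eisenbud, Fløystad and Schreyer that the linear part of the Tate resolution of a coherent sheaf on projective space is formed from the cohomology modules of the sheaf. The maps from a high cosyzygy of the residue field into the Tate resolution form a complex, and this complex is the complex of global sections of an acyclic resolution of a twist of the sheaf. The theorem follows by computing its homology in two ways. A second dimension shift gives the Beilinson monad.

&nbsp;

A coherent sheaf $\mathcal F$ on a projective space $\mathbf P(W)$ over a field $K$ determines a doubly infinite exact complex $\mathbf T(\mathcal F)$ of free modules over the exterior algebra $E=\wedge W^*$, called its *Tate resolution*. Far to the right it is the linear complex that the Bernstein-Gel'fand-Gel'fand (BGG) functor $\mathbf R$ attaches to $\bigoplus_a H^0(\mathcal F(a))$. One continues it to the left by taking minimal syzygies. Eisenbud and Schreyer [2000, Theorems 4.1 and 6.1] proved two basic facts about it, later published in Eisenbud-Fløystad-Schreyer [2003]:

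- The linear part of $\mathbf T(\mathcal F)$ is obtained by applying $\mathbf R$ to the modules $\bigoplus_a H^j(\mathcal F(a))$. In particular
$$T^p\cong\bigoplus_j\operatorname{Hom}_K\bigl(E,H^j(\mathcal F(p-j))\bigr).$$
- Substituting twisted sheaves of differential forms for the free summands of $\mathbf T(\mathcal F)$ produces a monad for $\mathcal F$ of the kind found by Beilinson [1978].

We give a simpler proof of the first statement (Theorem 2.1), including the identification of the linear maps, for every coherent sheaf and every field. We then deduce the second (Theorem 3.1).

The idea is as follows. We want the socle of $\mathbf T(\mathcal F)$, that is, the maps into it from shifts of $K$. Replacing $K$ by a cosyzygy $N$ only renumbers the homology of the complex of maps. A high cosyzygy lives in high degrees, so it maps only into the right hand part of $\mathbf T(\mathcal F)$, which we know. The complex $\operatorname{Hom}_E(N,\mathbf T(\mathcal F))$ is then *equal* to a complex that computes sheaf cohomology. The only facts about higher cohomology that we need are Serre vanishing and its computation by acyclic resolutions.

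Several proofs are known. The original one, which extends a remark in Bernstein-Gel'fand-Gel'fand [1978], uses the adjoint BGG functors, a perturbation lemma for double complexes, a reciprocity theorem and local duality. Fløystad [2000] applies Koszul duality to derived global sections. Brown and Erman [2026] use a Fourier-Mukai construction that also works on toric varieties. In these two approaches cohomology is built into a large complex, which must then be made minimal and matched with the one above. Eisenbud and Schreyer [2008] obtain the formula for the terms, in families, by first constructing the monad.

The closest proof to ours is that of Coandă [2003]; see also Coandă [2008]. His Lemma 6 compares maps into an exact free complex with maps in the derived category of sheaves. He proves it by inductions on length in both variables, ending with the explicit injective resolution of $K$ and the cohomology of line bundles. From it he obtains the BGG equivalence and then the theorem, for bounded complexes of sheaves as well. Our contribution is to replace this comparison by the equality of complexes just described. We need no derived category, double complex, minimal model or duality theorem, and we never compute the cohomology of a line bundle.

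Some ingredients are borrowed. Reading the linear part as a connecting homomorphism comes from Eisenbud-Schreyer [2000, §3], and we describe the monad as a kernel as in Coandă [2003, Theorem 12]. Dimension shifting is a standard device in the Tate cohomology of finite groups (Cartan-Eilenberg [1956, Chapter XII]). The principle that stabilizing under syzygies is Koszul dual to passing from modules to sheaves appears in Martínez-Villa and Martsinkovsky [2004] and Martínez-Villa and Saorín [2004].

## 1 Notation and Background

Let $x_1,\dots,x_v$ be a basis of $W$ and $e_1,\dots,e_v$ the dual basis of $V=W^*$. Grade $S=\operatorname{Sym}W$ and $E=\wedge V$ by $\deg x_i=1$ and $\deg e_i=-1$, and put $\mathbf P=\operatorname{Proj}S$. Subscripts denote internal degrees, with $N(a)_b=N_{a+b}$. Superscripts denote cohomological degrees, with $\mathbf F\langle a\rangle^p=F^{a+p}$. All $E$-modules are finitely generated graded left modules, and $\operatorname{Hom}_E$ means maps of degree $0$.

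**Free modules.** For a finite dimensional graded vector space $D$, make $\operatorname{Hom}_K(E,D)$ an $E$-module by $(w\alpha)(u)=\alpha(uw)$. Evaluation at $1$ gives the adjunction
$$\operatorname{Hom}_E\bigl(N,\operatorname{Hom}_K(E,D)\bigr)=\bigoplus_a\operatorname{Hom}_K(N_a,D_a),\tag{1}$$
so this module is injective. Since multiplication into $\wedge^vV$ is a perfect pairing on $E$, the module $\omega=\operatorname{Hom}_K(E,K)$ is free of rank one. Thus the free modules are exactly the modules $\operatorname{Hom}_K(E,D)$.

We identify $D$ with the *socle* of $\operatorname{Hom}_K(E,D)$, the subspace killed by $V$. Let $\xi_i\in\omega_1$ be the functional that takes the coefficient of $e_i$. For $y\in D$ write $\xi_iy$ for the map $u\mapsto\xi_i(u)y$. Then
$$e_i(\xi_iy)=y,\qquad e_k(\xi_iy)=0\quad(k\ne i).\tag{2}$$

**Linear parts.** Let $\mathbf T$ be a free complex, and write $T^p=\operatorname{Hom}_K(E,D^p)$. By (1) its differential has the form
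$$(d\alpha)(u)=\sum_I c_I\,\alpha(e_Iu),$$
where $e_I$ runs through the monomials of $E$ and $c_I:D^p\to D^{p+1}$ raises degree by $|I|$. On free generators, the matrix of $d$ is $\sum\pm c_Ie_I$.

The complex is *minimal* if $d\mathbf T\subset V\mathbf T$, that is, if $c_\emptyset=0$. Its *linear part* is then obtained by keeping only the terms with $|I|=1$. So the linear part is given by the spaces $D^p_a$ and the maps $c_i:D^p_a\to D^{p+1}_{a+1}$. In a minimal complex the formula for $d$ yields
$$dy=0,\qquad d(\xi_iy)=c_iy\qquad(y\in D^p).\tag{3}$$

For a graded $S$-module $M$, the complex $\mathbf R(M)$ has terms $\operatorname{Hom}_K(E,M_p)$ and differential $(d\alpha)(u)=\sum_i x_i\alpha(e_iu)$. In other words, $D^p=M_p$, $c_i=x_i$, and the other $c_I$ vanish.

**Sheaves.** We write $\Gamma$ for global sections and $\mathcal H^p$ for the homology sheaves of a complex. A sheaf is *acyclic* if its higher cohomology vanishes. We use two facts from Hartshorne [1977].

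- (III.5.2 and II.5.15.) If $\mathcal F$ is coherent, then each $\Gamma\mathcal F(a)$ is finite dimensional, $\mathcal F(a)$ is acyclic for $a\gg0$, and $\bigoplus_a\Gamma\mathcal F(a)$ sheafifies to $\mathcal F$.
- (III.1.2A.) If $0\to\mathcal G\to\mathcal C^0\to\mathcal C^1\to\cdots$ is exact and the $\mathcal C^p$ are acyclic, then $H^j(\mathcal G)\cong H^j(\Gamma\mathcal C)$, naturally for maps of such resolutions.

## 2 Sheaf Cohomology and Exterior Cosyzygies

Fix a coherent sheaf $\mathcal F$ on $\mathbf P$, and set $M=\bigoplus_a\Gamma\mathcal F(a)$. Its *Tate resolution* $\mathbf T=\mathbf T(\mathcal F)$ is a minimal exact free complex that coincides with $\mathbf R(M)$ in cohomological degrees $\ge r$, for some $r$. It is unique up to isomorphism, since minimal free resolutions are. Remark 2.3 recovers its existence. Any finitely generated module representing $\mathcal F$ agrees with $M$ in large degrees, and so leads to the same complex.

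**Theorem 2.1** *The linear part of $\mathbf T(\mathcal F)$ is isomorphic to*
$$\bigoplus_j\mathbf R\Bigl(\bigoplus_aH^j(\mathcal F(a))\Bigr)\langle-j\rangle.$$
*That is, if $D^p$ is the socle of $T^p$, there are isomorphisms*
$$D^{a+j}_a\cong H^j(\mathcal F(a))\qquad(a,j\in\mathbb Z)$$
*under which $c_i$ is multiplication by $x_i$.*

To prepare for the proof, we attach to each $E$-module $N$ a bounded complex of sheaves $\mathcal C(N)$:
$$\mathcal C^p(N)=\operatorname{Hom}_K(N_p,\mathcal F(p))=N_p^*\otimes_K\mathcal F(p),\qquad(\partial\beta)(n)=\sum_kx_k\,\beta(e_kn).$$
We have $\partial^2=0$ because $(\sum x_k\otimes e_k)^2=0$ in $S\otimes E$. The contravariant functor $\mathcal C$ is exact, since each $N\mapsto N_p^*$ is.

**Lemma 2.2**

*a) If $N$ is free, then the complex $\mathcal C(N)$ is exact.*

*b) There is an integer $s>r$ such that, for $N$ concentrated in degrees $\ge s$, the terms of $\mathcal C(N)$ are acyclic and*
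$$\operatorname{Hom}_E(N,\mathbf T)=\Gamma\mathcal C(N)$$
*as complexes, naturally in $N$.*

*Proof.* a) We use the usual homotopy for a Koszul complex. We may assume that $N$ is a shift of $E$. Let $\iota$ be contraction with $x_i$ on $E$, so that $\iota e_k+e_k\iota$ is $1$ for $k=i$ and $0$ otherwise. On the open set $x_i\ne0$, put $(h\beta)(n)=x_i^{-1}\beta(\iota n)$. Then $\partial h+h\partial=1$.

b) The adjunction (1) identifies $\operatorname{Hom}_E(N,\mathbf R(M)^p)$ with $\operatorname{Hom}_K(N_p,M_p)$ and turns $d$ into $\partial$. Thus for every $N$,
$$\operatorname{Hom}_E(N,\mathbf R(M))=\Gamma\mathcal C(N).\tag{4}$$

A nonzero element of highest degree in $T^p$ does not lie in $VT^p$. By minimality it is not a boundary, so by exactness it is not a cycle. Hence $T^{p+1}$ is nonzero in that degree. As $T^r=\operatorname{Hom}_K(E,M_r)$ vanishes in degrees $>r+v$, so does every $T^p$ with $p\le r$. The same holds for $\mathbf R(M)^p$ with $p\le r$.

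Therefore $\mathbf T$ and $\mathbf R(M)$ receive the same maps from a module concentrated in degrees $>r+v$. Choose $s>r+v$ so large that $\mathcal F(p)$ is acyclic for all $p\ge s$. ∎

*Proof of Theorem 2.1.* Define the *cosyzygy* $\sigma N$, functorially in $N$, by the exact sequence
$$0\to N\to\operatorname{Hom}_K(E,N)\to\sigma N\to0,$$
in which $n\in N$ goes to the map $u\mapsto un$. If $N$ is concentrated in degrees $\ge a$, then so is the middle term, and its part of degree $a$ is $N_a$. So $\sigma N$ is concentrated in degrees $\ge a+1$.

Both $\operatorname{Hom}_E(-,\mathbf T)$ and $\mathcal C$ are exact functors that take free modules to exact complexes. For the first, this is because $\mathbf T$ is an exact complex of injectives. For the second we use Lemma 2.2 a). The connecting homomorphisms are therefore natural isomorphisms
$$\delta:H^p\operatorname{Hom}_E(N,\mathbf T)\xrightarrow{\ \sim\ }H^{p+1}\operatorname{Hom}_E(\sigma N,\mathbf T),\tag{5}$$
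$$\delta:\mathcal H^p\mathcal C(N)\xrightarrow{\ \sim\ }\mathcal H^{p+1}\mathcal C(\sigma N).\tag{6}$$

*The terms.* By (3), the complex $\operatorname{Hom}_E(K(-a),\mathbf T)$ has terms $D^p_a$ and zero differential. The complex $\mathcal C(K(-a))$ is the single sheaf $\mathcal F(a)$ in cohomological degree $a$. For $a\ge s$, Lemma 2.2 b) thus gives $D^{a+j}_a=H^j(\mathcal F(a))$, both sides being zero unless $j=0$. In this range $c_i=x_i$ by the definition of $\mathbf R(M)$.

For $a\le s$ set
$$N^{(a)}=\sigma^{s-a}\bigl(K(-a)\bigr),$$
which is concentrated in degrees $\ge s$. By (6), the only homology of $\mathcal C(N^{(a)})$ is $\mathcal F(a)$, in cohomological degree $s$. So
$$0\to\mathcal F(a)\xrightarrow{\ \delta^{s-a}\ }\mathcal C^s(N^{(a)})\to\mathcal C^{s+1}(N^{(a)})\to\cdots\tag{7}$$
is a resolution by acyclic sheaves. Using (5), Lemma 2.2 b) and (7) in turn, we get
$$D^{a+j}_a\ \cong\ H^{s+j}\operatorname{Hom}_E(N^{(a)},\mathbf T)\ =\ H^{s+j}\,\Gamma\mathcal C(N^{(a)})\ \cong\ H^j(\mathcal F(a)).\tag{8}$$
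For $a=s$ this is the identification already made.

*The maps.* Let $a<s$. By (2), sending $1$ to the class of $\xi_i$ defines a homomorphism $f:K(-a-1)\to\sigma(K(-a))$. We compute $f^*\delta$ for each of our two functors.

- An element $y\in D^p_a$, viewed as a map $K(-a)\to T^p$, extends to the map $\lambda\mapsto\lambda(\cdot)\,y$ on $\omega(-a)$. Hence $f^*\delta y=d(\xi_iy)=c_iy$, by (3).
- A local section $t$ of $\mathcal F(a)$ lifts to the section $\beta$ of $\mathcal C^a(\omega(-a))$ taking the socle generator to $t$. Hence $f^*\delta t=(\partial\beta)(\xi_i)=x_it$, by (2).

Now put $g=\sigma^{s-a-1}(f):N^{(a+1)}\to N^{(a)}$. For either functor, the naturality of $\delta$ gives
$$g^*\circ\delta^{s-a}=\delta^{s-a-1}\circ(f^*\delta).$$
For $\operatorname{Hom}_E(-,\mathbf T)$, this says that $g$ induces $c_i$ on the left end of (8). For $\mathcal C$, it says that $\mathcal C(g)$ is a map of resolutions (7) extending $x_i:\mathcal F(a)\to\mathcal F(a+1)$. Thus $g$ induces multiplication by $x_i$ on the right end of (8). ∎

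**Remark 2.3** Lemma 2.2 a) and formula (4) do not involve $\mathbf T$, and they show that it exists. For $a\gg0$, the complex $\mathcal C(E(-a))$ is a bounded exact complex of acyclic sheaves. Its complex of global sections, which is $\mathbf R(M)_a$, is then exact. Since $\mathbf R(M)^p$ lives in degrees $\ge p$, there is an $r$ such that $\mathbf R(M)$ is exact at every $p\ge r$.

Attach to $\mathbf R(M)^{\ge r}$ a minimal free resolution of the kernel of its first map. That kernel is $d\,\mathbf R(M)^{r-1}\subset V\mathbf R(M)^r$, so the resulting exact complex is minimal.

**Example 2.4** A single shift replaces $\mathcal F(a)$ by its Koszul resolution
$$0\to\mathcal F(a)\to V\otimes\mathcal F(a+1)\to\wedge^2V\otimes\mathcal F(a+2)\to\cdots.$$
For $\mathcal F=\mathcal O_{\mathbf P^1}$ and $a=-2$, one shift is enough. The Tate resolution is
$$\cdots\to\omega(3)^2\to\omega(2)\to\omega\to\omega(-1)^2\to\cdots,\qquad T^0=\omega.$$
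The module $N=\sigma(K(2))$ lives in degrees $-1$ and $0$, and $\mathcal C(N)$ is $\mathcal O(-1)^2\to\mathcal O$. Both $\operatorname{Hom}_E(N,\mathbf T)$ and $\Gamma\mathcal C(N)$ consist of one copy of $K$ in cohomological degree $0$. In the first complex it represents the socle of $T^{-1}$, and in the second it represents $H^1(\mathcal O(-2))$.

## 3 The Beilinson Monad

We keep the notation $\mathbf T=\mathbf T(\mathcal F)$. The operator $\theta=\sum x_i\otimes e_i$ on $S\otimes_K\mathbf T$ is $S$-linear, preserves internal degree, and commutes with $d$. We thus have complexes of graded $S$-modules
$$\mathbf Z^{(a)}=\ker\bigl(\theta:S\otimes\mathbf T_a\to S\otimes\mathbf T_{a-1}\bigr).$$
The part of $\mathbf Z^{(a)}$ of degree $a$ is $1\otimes D^\bullet_a$. Let $\Omega(\mathbf T)$ be the sheafification of $\mathbf Z^{(0)}$.

The complex $(S\otimes\omega,\theta)$ is the Koszul resolution of $K$ over $S$. Moreover
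$$\ker\bigl(\mathcal O\otimes\wedge^iW\to\mathcal O(1)\otimes\wedge^{i-1}W\bigr)=\Omega^i_{\mathbf P}(i),$$
which is zero unless $0\le i<v$; see Eisenbud [1995, Chapter 17]. So $\Omega$ replaces each summand $\omega(i)$ of $\mathbf T$ by $\Omega^i_{\mathbf P}(i)$, and lets the matrix entries of $d$ act by contraction. It is the functor used in Eisenbud-Schreyer [2000, §6]. By Theorem 2.1,
$$\Omega(\mathbf T)^p\cong\bigoplus_jH^j(\mathcal F(p-j))\otimes\Omega^{j-p}_{\mathbf P}(j-p),$$
and the linear components of the differential correspond to the multiplication maps $W\otimes H^j(\mathcal F(a))\to H^j(\mathcal F(a+1))$.

**Theorem 3.1** *For every $j$ there is an isomorphism of graded $S$-modules*
$$H^j(\mathbf Z^{(0)})\cong\bigoplus_{m\ge0}H^j(\mathcal F(m)).$$
*Consequently $\mathcal H^0\Omega(\mathbf T)\cong\mathcal F$, and $\mathcal H^j\Omega(\mathbf T)=0$ for $j\ne0$.*

*Proof.* Each $(S\otimes T^p,\theta)$ is a sum of shifted Koszul complexes, so its homology at $S\otimes T^p_a$ is $1\otimes D^p_a$. This gives exact sequences of complexes
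$$0\to\mathbf Z^{(a+1)}\to S\otimes\mathbf T_{a+1}\xrightarrow{\ \theta\ }\mathbf Z^{(a)}_{>a}\to0.$$
The middle complex is exact because $\mathbf T$ is. Hence the connecting homomorphisms are $S$-linear isomorphisms
$$\gamma:H^p(\mathbf Z^{(a)})_{>a}\xrightarrow{\ \sim\ }H^{p+1}(\mathbf Z^{(a+1)}).$$
In degree $m\ge0$, we compose $m$ of them and apply Theorem 2.1:
$$\gamma^m:H^j(\mathbf Z^{(0)})_m\xrightarrow{\ \sim\ }H^{m+j}(\mathbf Z^{(m)})_m=D^{m+j}_m\cong H^j(\mathcal F(m)).$$

For $y\in D^{m+j}_m$ we have $\theta(1\otimes\xi_iy)=x_i\otimes y$ by (2). So $\gamma(x_i\otimes y)=d(\xi_iy)=c_iy$ by (3). It follows that for $z\in H^j(\mathbf Z^{(0)})_m$,
$$\gamma^{m+1}(x_iz)=\gamma(x_i\otimes\gamma^mz)=c_i\gamma^mz.$$
Since $c_i$ corresponds to $x_i$ by Theorem 2.1, the isomorphism is $S$-linear.

Finally, sheafification is exact. The module $\bigoplus_{m\ge0}H^j(\mathcal F(m))$ sheafifies to $\mathcal F$ when $j=0$, and vanishes in large degrees otherwise. ∎
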